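# Faster Approximation Schemes for Compressed Edit Distance, Median, Center and LCS, and a Lower Bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A straight-line program (SLP) is a context-free grammar that generates one string. Fix $k\ge2$, and let $X_1,\dots,X_k$ be strings of total length $N$, given by SLPs of total size $n=O(N)$. Write $\mathrm{ed}$ for edit distance. The median and center costs are

$$\mathrm{med}=\min_Z\sum_i \mathrm{ed}(X_i,Z),\qquad \mathrm{cen}=\min_Z\max_i \mathrm{ed}(X_i,Z).$$

For $k=2$, the median cost is the edit distance. The notation $\tilde O$ hides factors polynomial in $\log N$ and $1/\epsilon$.

**Previous results.** Ganesh, Kociumaka, Lincoln and Saha [GKLS], extending [ABBK], showed that computing these costs exactly needs $(N^{k-1}n)^{1-o(1)}$ time under the Strong Exponential Time Hypothesis (SETH). They also gave the $(1+\epsilon)$-approximations listed below. To my knowledge, these are still the best bounds that exploit compression.

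| Problem | [GKLS] | This paper |
|---|---|---|
| Edit distance | $\tilde O(n^{2}(N/n)^{2/3})$ | $\tilde O(n^{2}(N/n)^{2/5})$ |
| Median | $\tilde O(n^k(N/n)^{k/2})$ | $\tilde O(n^k(N/n)^{k(k-1)/(3k-1)})$ |
| Center | $\tilde O(n^k(N/n)^{k/2}N^{o(1)})$ | $\tilde O(n^k(N/n)^{k(k-1)/(3k-1)})$ |
| Longest common subsequence (LCS) of two strings over $\sigma$ letters | $\tilde O(n^{2}(N/n)^{2/3})$ | $\tilde O(n^2\sigma^{O(1)})$ |

For two uncompressed strings, Mao and Rubinstein [MR] gave schemes for edit distance and LCS with time $N^2/2^{\log^{\Omega(1)}N}$. A recent preprint [OAI] gives time $N^{1+o(1)}$ for edit distance and fixed $\epsilon$.

**New results.**

**Theorem 1.** For every fixed $k\ge2$, a randomized algorithm approximates $\mathrm{med}$ and $\mathrm{cen}$ within a factor $1+\epsilon$, with high probability, in time
$$\tilde O\big(n^k(N/n)^{\beta_k}\big),\qquad \beta_k=\frac{k(k-1)}{3k-1}<\frac k3 .$$

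This improves on [GKLS] polynomially whenever $n\le N^{1-\Omega(1)}$. For $k=2$ the time is $\tilde O(n^{8/5}N^{2/5})$. This also beats decompression followed by [OAI] whenever $n\le N^{3/8-\Omega(1)}$. For $k=3$ the time is $\tilde O(n^{9/4}N^{3/4})$, which is sublinear for highly compressible inputs.

**Theorem 2.** Fix $k\ge2$ and $c>0$. Under randomized SETH, neither $\mathrm{med}$ nor $\mathrm{cen}$ has a $(1+\epsilon)$-approximation scheme with time $\mathrm{poly}(n/\epsilon)\cdot N^{(k-1)/3-c}$, even over $k+2$ letters.

Since $\beta_k-(k-1)/3=(k-1)/(9k-3)$, the best exponent of $N$ is determined to within $1/9$ for every $k$. For LCS, in contrast, no power of $N$ is needed.

**Theorem 3.** The LCS length of two SLP-compressed strings over $\sigma$ letters can be approximated within a factor $1+\epsilon$, deterministically, in time $n^2(\sigma\epsilon^{-1}\log N)^{O(1)}$.

As $\sigma\le n$ and $\log N=O(n)$, this time is polynomial in the compressed input size for every alphabet. For large $\sigma$ and $n$, the bound of [GKLS] can still be smaller. I do not optimize the dependence on $\epsilon$.

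**Method and credit.** We split an alignment recursively and let subproblems with nearly equal costs share one answer. The main step shows that subproblems of cost $O(d)$ fall into $\tilde O(n^kd^{k-1})$ such classes, however long they are. The difficult case consists of nearly periodic strings. There the cost changes little under shifts unless many defects of different strings pass each other.

Rounding and sharing substrings appears in [GKLS]. Trimming periodic stretches and counting interactions between defects come from exact two-string pattern matching [CKW20, CKW22, Koc]. Section 6 coarsens the furthest-reaching method of [LV]. Encoding assignments as shifts follows [ABBK].

## 2. Preliminaries

We use a word RAM and assume $\epsilon\ge1/N$, since otherwise the textbook algorithm suffices. The precision parameters $\delta,\eta$ are sufficiently small powers of $1/2$ whose inverses are $\tilde O(1)$.

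The center problem will need weighted medians. Fix positive integers $\lambda_1,\dots,\lambda_k$ with sum $\Lambda=\mathrm{poly}(1/\epsilon)$. For a tuple $S=(U_1,\dots,U_k)$ let
$$C(S)=\min_Z\sum_i\lambda_i\,\mathrm{ed}(U_i,Z),\qquad C_d(S)=\min(C(S),d).$$
In Sections 2–6, $O(\cdot)$ hides factors polynomial in $\Lambda$.

An *alignment* is an array whose rows are $U_1,\dots,U_k,Z$ with gaps inserted. A column pays $\lambda_i$ for each row $i$ that differs from row $Z$. The least total cost is $C(S)$. We use three standard facts.

**(F1)** Making at most $e$ edits in each string changes $C$ by at most $\Lambda e$. Also $\mathrm{ed}(U_i,U_j)\le C(S)$. In any range of columns, the numbers of letters in two rows differ by at most the cost of the range.

**(F2)** If $S$ is the rowwise concatenation of $S_1,\dots,S_t$, then $C(S)\le\sum C(S_j)$, and likewise for $C_d$. Cutting an optimal alignment gives equality for $C$.

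**(F3)** Deleting the first letter of every nonempty string does not increase $C$. Indeed, doing the same to $Z$ increases no $\mathrm{ed}(U_i,Z)$. The same holds for last letters.

Suppose $U_1$ is cut into $t$ pieces. A *rounded split* at scale $d$ cuts the other strings at multiples of $\lceil\delta d\rceil$, within distance $2d$ of the corresponding cuts of $U_1$. Rounding optimal cuts down gives:

**(F4)** If $C(S)<d$, some rounded split has total cost at most $C(S)+2\Lambda(t-1)\delta d$.

We also use four published results.

**(T1)** [GJL] An SLP can be converted in linear time into one of size $O(n)$ and height $H=O(\log N)$, with rules $A\to A'A''$.

**(T2)** [CKW20] After $\tilde O(n)$ preprocessing, the following queries on substrings take $\tilde O(1)$ time: letter access, longest common prefix or suffix, finding the shortest period if it is at most half the length, and finding a rotation that maps one substring to another.

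**(T3)** [LV] With $O(t^2)$ such queries and operations, one can find the longest equal-length prefixes of two strings that are within $t\geq 1$ edits, together with the edits.

**(T4)** [CKW20] Let $1\le\kappa\le|A|$ and $|T|=O(|A|)$. At least one of the following holds:

- The substrings of $T$ within $\kappa$ edits of $A$ start in $O(\kappa)$ intervals of length $\kappa$.
- $A$ is within $2\kappa$ edits of a substring of $Q^\infty$, where $Q$ is primitive and $|Q|\le|A|/(128\kappa)$.

We identify a symbol with its expansion. The *anchor* of $B\to B'B''$ is the position $|B'|$, and a terminal has anchor $0$. A *fragment* is a substring represented as $B[a,b)$, with the anchor of $B$ in $[a,b]$. Any substring can be put in this form in $O(H)$ time.

**Lemma 4.** For $q$ tuples of fragments, given online, we can estimate each cost within $\eta$ times the tuple's total length, in total time $\tilde O(q+n^k)$.

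*Proof.* Let $\ell$ be the total length. If $\ell\le1/\eta$, use the textbook dynamic program.

Otherwise let $s$ be the largest power of two at most $\eta\ell$. Shrink each fragment until it is empty or its endpoints are multiples of $s$. Call the result $\bar S$ and its total length $\bar\ell$. Try all splits of $\bar S$ at multiples of $s$ into two tuples, each of total length at most $\bar\ell/2+2ks\le2\ell/3$. Return the least sum of recursive estimates, and memoize it under $(s,\bar S)$.

One of these splits arises by cutting an optimal alignment at half its total length and rounding. So each level adds error $O(\eta\ell)$, and the total error is $O(\eta\ell\log N)$. Rescale $\eta$.

All endpoints lie within $2s/\eta$ of an anchor. Hence there are $\tilde O(n^k)$ memoized entries, and each makes $\tilde O(1)$ calls. ∎

## 3. Sliding defects along a periodic background

Fix $d\le f=O(d)$ and a string $P$ of length $p\ge2f$. A *tableau* is a tuple $S$ with factorizations
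$$U_i=\mathit{head}_i\;c_{i,1}\cdots c_{i,m}\;\mathit{tail}_i,\qquad|\mathit{head}_i|\le2p.$$
Each *cell* $c_{i,j}$ has an integer weight at least $\mathrm{ed}(c_{i,j},P)$, and each row has total weight at most $f$.

*Slice* $j$ consists of $c_{1,j},\dots,c_{k,j}$. It is:

- *clean* if all its weights are zero, and *dirty* otherwise;
- *quiet* if slices $j-3,\dots,j+3$ exist and are clean;
- *free* if, in every row, every interval $J\subseteq[1,m]$ containing $j$ has weight less than $\delta|J|$.

To *clean* a cell is to replace it by $P$ and set its weight to zero.

Suppose $C(S)\le p$, and fix an optimal alignment. For quiet $j$, consider the columns spanned by $Z_j=Z[jp,(j+1)p)$. Let $V_{i,j}$ be the part of $U_i$ in these columns. Call $j$ *perfect* if it is quiet and these columns cost nothing.

By (F1), both $V_{i,j}$ and the $p$ letters from its start lie in $U_i[(j-1)p,(j+2)p)$. Cell $c_{i,j}$ starts within $f$ of $|\mathit{head}_i|+(j-1)p$. So this range lies inside $c_{i,j-3}\cdots c_{i,j+3}=P^7$. We obtain three properties.

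**(P1)** *Deleting a quiet slice does not increase $C$.* Delete the columns of $Z_j$. In row $i$ this saves at least $\big||V_{i,j}|-p\big|$ edits. That many edits turn the deletion of $V_{i,j}$ into a deletion of exactly $p$ consecutive letters, which changes $P^7$ into $P^6$.

**(P2)** *Inserting clean slices next to perfect slices does not increase $C$.* Repeat the zero-cost columns of $Z_j$. Repeating a length-$p$ substring of a power of $P$ gives the next power.

**(P3)** *At most $C(S)+7kf+6$ slices are imperfect.* There are at most $kf$ dirty slices, so at most $7kf+6$ are not quiet.

The $r$ dirty slices of a tableau delimit $r+1$ possibly empty *stretches* of clean slices.

**Lemma 5 (sliding).** Let tableaux $S,S'$ have the same $P$, $m$, heads, tails and sequence of dirty slices. Suppose that every stretch whose length differs between them contains a free slice in each tableau. Then $|C_d(S)-C_d(S')|=O(\delta d)$.

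*Proof.* By symmetry, it suffices to assume $C(S)\le d$ and prove $C(S')\le C(S)+O(\delta d)$. We may assume that some stretch differs.

Let $\mathcal J$ be the union of those maximal intervals of imperfect slices of $S$ that contain a free slice. By freeness and (P3), its weight in each row is at most $\delta|\mathcal J|=O(\delta d)$. If no slice is perfect, then $\mathcal J=[1,m]$. Cleaning all cells then makes $S$ and $S'$ equal with $O(\delta d)$ edits, and we are done.

Otherwise let $S^+$ give every stretch the larger of its two lengths. It arises from $S$ by inserting clean slices next to free slices. Define $S^*$ by making each insertion next to a perfect slice instead. Use the free slice itself if it is perfect, and otherwise a perfect slice bordering its maximal imperfect interval.

By (P2), $C(S^*)\le C(S)$. Cleaning $\mathcal J$ makes $S^*$ and $S^+$ identical. Hence
$$C(S^+)\le C(S)+O(\delta d)\le p.$$

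Finally, shorten stretches to pass from $S^+$ to $S'$. Each affected stretch of $S'$ contains a free slice and borders a dirty one. Its length is therefore at least $1/\delta\ge7$. So every deletion can remove a quiet slice, and (P1) gives $C(S')\le C(S^+)$. ∎

## 4. Few classes of cheap subproblems

A *scale* $d$ is a power of two. A *$d$-state* is a tuple $S=(A,U_2,\dots,U_k)$, where $U_1=A$ is a symbol and the $U_i$ are fragments with $\big||U_i|-|A|\big|<d$. Put $\kappa=(\Lambda+2)d$. The state is *cheap* if $C(S)\le\kappa$.

Write $U_i=B_i[a_i,b_i)$. The *plain key* of the state records $A$, $d$, and all $B_i$, $\lfloor a_i/(\delta d)\rfloor$ and $\lfloor b_i/(\delta d)\rfloor$. States with equal plain keys have costs within $2\Lambda\delta d$. For fixed $A,d,B_2,\dots,B_k$, the number of plain keys is
$$\tilde O\big((1+|A|/d)^{k-1}\big).\tag{1}$$

**Proposition 6.** Let $\Delta$ be a scale. After $\tilde O(n^k\Delta+n\Delta^2)$ randomized preprocessing, a key for any $d$-state with $d\le\Delta$ can be computed in $\tilde O(1)$ time. With high probability, the following hold for all states simultaneously.

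- **(K1)** States with equal keys have the same $A$ and $d$, and their values of $C_d$ differ by $O(\delta d)$.
- **(K2)** The cheap states have $\tilde O(n^k\Delta^{k-1})$ distinct keys.

The rest of this section proves the proposition.

### 4.1 Periodic models

An *extension problem* consists of fragments $V,Q$ and the number $\kappa$. Put $e(r)=\mathrm{ed}(V[0,r),Q^\infty[0,r))$, which is nondecreasing by (F3). The task is to find some $r\ge\max\{r':e(r')\le6\kappa\}$, together with at most $24\kappa$ edits between the two length-$r$ prefixes. By (T3), this problem and its mirror image take $\tilde O(d^2)$ time.

Put $f=48\kappa$. For every symbol $B$, scale $d\le\Delta$, and power of two $\ell$ with $64kf^2\le\ell\le N$, put $\pi=\lfloor\ell/(64kf)\rfloor$. Repeat the following $O(\log N)$ times.

1. Choose an integer $x$ uniformly within distance $3\ell$ of the anchor of $B$.
2. Continue only if $B[x,x+2\pi)$ exists and has shortest period $q\le\pi$. Call $Q=B[x,x+q)$ the *root*.
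3. Solve the extension problems for $Q$ to the right and to the left of $x$.

The result is a *model*: an interval of $B$, aligned with a substring of the bi-infinite string $Q^{\mathbb Z}$ using at most $f$ edits. There are $\tilde O(n)$ extension problems in total. They are the only source of the term $n\Delta^2$.

**Coverage.** With high probability the following holds. Let $U$ be any fragment of $B$ with $\ell/2\le|U|\le3\ell$. Suppose it is within $3\kappa$ edits of a substring of $Q_0^\infty$, where $Q_0$ is primitive and $|Q_0|\le\pi$. Then $U$ lies in a model whose root is a rotation of $Q_0$.

To see this, note that at least $|U|-2\pi(3\kappa+1)\ge\ell/4$ choices of $x$ give a block inside $U$ untouched by the edits. By the Fine–Wilf periodicity lemma, the root of such a block is a rotation of $Q_0$. The parts of $U$ on both sides of $x$ then satisfy $e(r)\le6\kappa$. So each trial succeeds with constant probability, and a union bound over all fragments applies.

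### 4.2 Sliding keys

Fix $A$ and $d$, and let $\ell$ be the power of two with $\ell\le|A|<2\ell$. A *frame* is a $k$-tuple of models with parameters $(\ell,d)$ whose roots are rotations of one another. The first model must be a model of $A$ covering all of $A$. There are $\tilde O(n^k)$ frames overall. We prepare each in $\tilde O(d)$ time, as follows.

**Cells.** Let $P$ be the shortest power of the first root $Q$ with length $p\ge2f$. Then $p=|Q|$ or $p<4f$, and in either case $p\le4\pi$.

Extend each model periodically to a bi-infinite string. Cutting $Q^{\mathbb Z}$ into copies of $P$ cuts this string into cells indexed by $\mathbb Z$. The weight $w$ of a cell is its number of edits. Put
$$m=\lfloor|A|/p\rfloor-3\ge16kf-3.$$

A state *fits* the frame if each $U_i$ lies in the $i$th model. Let $o_i$ index the cell in which $U_i$ starts. Note that $o_1$ depends only on the frame. The state is then a tableau: its head lies in cell $o_i$, and its cells are $o_i+1,\dots,o_i+m$. The remaining length is between $0$ and $5p$, so the tail lies in the next six cells.

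**Clusters.** An interval $J$ of cells in one row is *dense* if $w(J)\ge\delta|J|$. A *cluster* is a maximal interval in the union of the dense intervals. Every cell of positive weight lies in a cluster. A minimal cover of a cluster $I$ by dense intervals covers no cell three times, so $|I|\le2w(I)/\delta$.

To compute the clusters, put $g(j)=w((-\infty,j])-\delta j$. Cell $j$ lies in a cluster exactly when $\max_{b\ge j}g(b)\ge\min_{a<j}g(a)$. Since $g$ has $O(f)$ linear pieces, this takes $\tilde O(f)$ time.

**Breakpoints.** For a cluster $I$ of row $i$ and a cluster $J$ of row $j<i$, let
$$\Gamma(I,J)=I-J+\{-1,0,1\}.$$
The intervals $I-o_i$ and $J-o_j$ *touch*, meaning that they intersect or are adjacent, exactly when $o_i-o_j\in\Gamma(I,J)$.

For every pair of rows that both have clusters, sample $O(f\delta^{-2}\log N)$ *breakpoints*. To sample one, choose $I$ and $J$ with probabilities proportional to their weights, and then a uniform element of $\Gamma(I,J)$.

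Since $|\Gamma(I,J)|\le3(w(I)+w(J))/\delta$, each triple consisting of $I$, $J$ and an element has probability at least $\delta\min(w(I),w(J))/(6f^2)$. A union bound over polynomially many intervals shows that, with high probability, every interval $[t,t']$ without a breakpoint satisfies
$$\sum_{I,J:\ \Gamma(I,J)\cap[t,t']\ne\emptyset}\min(w(I),w(J))\le\delta f.\tag{2}$$

For the pair of rows $(i,1)$, also add the breakpoint $o-o_1$ whenever a cluster of row $i$ meets $\{o,o+1\}\cup[o+m,o+m+6]$. This adds $O(f/\delta)$ breakpoints.

**The key.** A state that fits no frame gets its plain key. Otherwise take the first frame it fits. Its *sliding key* records:

- the frame;
- all values $\lfloor|\mathit{head}_i|/(\delta d)\rfloor$ and $\lfloor|\mathit{tail}_i|/(\delta d)\rfloor$;
- for each $i>j$, the breakpoint equal to $o_i-o_j$, or else the maximal breakpoint-free interval containing it.

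Only $\tilde O(1)$ frames need checking, and binary searches compute the key.

### 4.3 Proof of (K1)

Let $S,S'$ have the same sliding key, with offsets $o_i$ and $o'_i$. Row $i$ has *displacement* $o_i-o'_i$, and it *moves* if this is nonzero. We view each cluster in slice coordinates, as $I-o_i$ in $S$ and as $I-o'_i$ in $S'$.

If row $i$ moves, no added breakpoint lies in the closed interval between $o_i-o_1$ and $o'_i-o_1$. Its heads are therefore suffixes of $P$, and its tails are prefixes of $P^6$. Moreover, each of its clusters either lies in $[2,m-1]$ in both tableaux or avoids $[1,m]$ in both.

In every row, moving or not, one head is thus a suffix of the other, and one tail is a prefix of the other. We make them equal with $O(\delta d)$ edits.

Consider rows $i>j$ with different displacements. Whenever $\Gamma(I,J)$ meets the closed interval between $o_i-o_j$ and $o'_i-o'_j$, discard the lighter of $I$ and $J$. Clean its cells among slices $1,\dots,m$ in both tableaux. By (2), all this takes $O(\delta d)$ edits.

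Two surviving clusters with different displacements now touch in neither tableau, and they appear in the same order in both. Also, a slice outside all surviving clusters is free. Indeed, an interval that is still dense lies in one original cluster, and that cluster must have survived.

Take the surviving clusters that meet $[1,m]$, and add the intervals $(-\infty,0]$ and $[m+1,\infty)$ with displacement zero. Group these intervals into connected components under touching. The components are the same in both tableaux. Each moves rigidly, and their order is preserved. Hence the sequences of dirty slices agree.

Each stretch is bounded by dirty slices or by the indices $0$ and $m+1$. If both bounds lie in one component, the stretch keeps its length. Otherwise it contains an uncovered, and hence free, slice in both tableaux. Lemma 5 now gives (K1).

### 4.4 Proof of (K2)

*Sliding keys.* Fix a frame. Its breakpoints define $\tilde O(d)$ hyperplanes in the space of vectors $(o_2,\dots,o_k)$. Their arrangement has $\tilde O(d^{k-1})$ faces.

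It remains to count rounded head and tail lengths. By (P3), a cheap state has at most $8kf<m$ imperfect slices, so it has a perfect slice $j$. The string $V_{i,j}$ starts at offset $p-|\mathit{head}_i|\pm2f$ from the start of $c_{i,j}$. These strings are equal and $Q$ is primitive, so the offsets agree modulo $|Q|$.

Thus $|\mathit{head}_i|$ is within $4f$ of $|\mathit{head}_1|$ modulo $|Q|$. Since $p=|Q|$ or $p<4f$, it lies in $O(1)$ intervals of length $O(d)$. The head length determines the tail length up to $O(d)$. So there are $\tilde O(1)$ choices of rounded lengths.

*Plain keys.* Fix $A,d,B_2,\dots,B_k$. If $\ell<64kf^2$, then (1) is $\tilde O(d^{k-1})$. Assume from now on that $\ell\ge64kf^2$.

Suppose $A$ is within $2\kappa$ edits of a substring of $Q^\infty$ with $|Q|\le\pi$. Then by (F1) and coverage every cheap state fits a frame, and no plain key arises.

Otherwise we claim that, over all cheap states, $U_i$ starts in $O(d)$ intervals of length $O(d)$. This gives $\tilde O(d^{k-1})$ plain keys. Apply (T4) to the part $T$ of $B_i$ within $3\ell$ of its anchor. The first alternative is the claim.

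In the second alternative, $\pi<|Q|\le|A|/(128\kappa)$. Then $A$ contains $2\kappa$ disjoint exact copies of $Q^2$, and every occurrence with at most $\kappa$ edits matches at least $\kappa$ of them exactly. By primitivity, $Q^2$ occurs $O(\ell/|Q|)=O(d)$ times in $T$. So there are $O(\kappa d)$ pairs consisting of a copy and an occurrence of $Q^2$.

Each pair is consistent with at most three values of $\lfloor a_i/\kappa\rfloor$, and each attained value needs $\kappa$ pairs. Hence $O(d)$ values are attained. This proves the claim and Proposition 6. ∎

## 5. The memoized recursion

**Proposition 7.**

**(a)** After the preprocessing of Proposition 6, we can answer $q$ online queries in total time $\tilde O(q+n^k\Delta^{k-1})$. A query consists of a tuple of fragments $S$ and a scale $d\le\Delta$. Its answer is within $\eta d$ of $C_d(S)$.

**(b)** For $0<\rho\le1$, we can estimate $C=C(X_1,\dots,X_k)$ within $\eta(C+\rho N)$ in time $\tilde O(n^k\rho^{1-k})$.

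*Proof.* One procedure serves both parts. For (a), set $\rho=0$ and use the keys of Proposition 6. For (b), use plain keys and omit step 4.

Choose $\gamma=O(\delta)$ so that $\gamma d/4$ bounds both $2\Lambda\delta d$ and the error in (K1). Put $\alpha_h=1-2h\gamma$. Let $S=(A,U_2,\dots,U_k)$, where $A$ has height $h$. Define $\hat E(S,d)$ as the maximum of $0$ and the values $E(S,d')$ over scales $\rho|A|\le d'\le d$. The procedure $E(S,d)$ is as follows.

1. If $S$ is not a $d$-state, return $d$.
2. If $A$ is a letter, estimate $C_d(S)$ within $\gamma d/4$ by Lemma 4. Subtract $\gamma d/2$ and return the result.
3. If a value is stored under the key of $S$, return it.
4. Let $A\to A'A''$. Form $S^L$ by deleting the last $|A''|$ letters of every string, and $S^R$ by deleting the first $|A'|$ letters. (Shorter strings become empty.) Evaluate $E(S^L,d)$ and then $E(S^R,d)$. As soon as a value is at least $(\alpha_h-\gamma)d$, return it.
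5. Let $\mu$ be the minimum of $d$ and all sums $\hat E(S',d)+\hat E(S'',d)$ over rounded splits along $A\to A'A''$. Store $\mu-\gamma d/2$ under the key and return it.

*Accuracy.* We prove by induction on $h$ that
$$\alpha_hC_d(S)-\gamma d-2h\gamma\rho|A|\ \le\ E(S,d)\ \le\ C_d(S).\tag{3}$$
Inequality (3) implies
$$\alpha_{h+1}C_d(S)-2(h+1)\gamma\rho|A|\ \le\ \hat E(S,d)\ \le\ C_d(S).\tag{4}$$
This is clear if $C_d(S)=0$. Otherwise take the least scale $d'\ge\max(C_d(S),\rho|A|)$. It satisfies $C_{d'}(S)=C_d(S)$ and $d'\le2(C_d(S)+\rho|A|)$, which gives (4).

Steps 1 and 2 satisfy (3). So does step 4, by (F3) and its threshold. In step 5, (F2), (F4) and (4) for the children give
$$\alpha_hC_d(S)-2h\gamma\rho|A|\le\mu\le C_d(S)+\gamma d/4.$$
By (K1), the stored value satisfies (3) for every state with this key. This also covers step 3.

*Time for (a).* Suppose a call reaches step 5. Then (3) forces $C(S^L)<d$ and $C(S^R)<d$. The concatenation $S^LS^R$ differs from $S$ by fewer than $d$ edits per row, so $S$ is cheap. By (K2), step 5 runs $\tilde O(n^k\Delta^{k-1})$ times. Each run makes $\tilde O(1)$ calls.

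A call that returns in step 4 has at most two subcalls. Thresholds decrease with height, so a subcall returning in step 4 makes this call return immediately. Hence calls returning in step 4 form chains of length at most $H$. Each chain starts at an external call or at a call made in step 5. This bounds the total number of calls.

*General queries in (a).* Write $U_1$ as a concatenation of $O(H)$ symbols. Minimize the sum of $\hat E$ over rounded splits by dynamic programming, with $\tilde O(1)$ choices per cut, and cap the result at $d$. By (F2), (F4) and (4), the error is $O(H\delta d)\le\eta d$. An empty $U_1$ is handled by steps 1 and 2.

*Part (b).* Evaluate $\hat E$ on the input at the least scale $d\ge\Lambda N$, and apply (4). Every call has $d\ge\rho|A|$. By (1), there are $\tilde O(n^k\rho^{1-k})$ keys. ∎

## 6. The median algorithm

**Lemma 8.** Let $\Delta\ge\eta^{-2}$. Given a tuple of fragments $S$ and a number $D$, we can either estimate $C(S)$ within a factor $1\pm O(\eta)$ or correctly report $C(S)>D$. This takes $\tilde O\big((1+\min(C(S),D)/\Delta)^k\big)$ operations and queries to Proposition 7(a).

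*Proof.* Query the scales $d=1,2,4,\dots,\Delta$ until an answer is at most $d/2$. If this happens at $d=1$, then $C(S)=0$. If it happens later, then $d/8\le C(S)<d$, and the answer is accurate enough.

Otherwise $C(S)\ge\Delta/4$. Put $d=\eta\Delta$, $b=d/2$ and $s=\eta d$. *Accept* a tuple if its query at scale $d$ returns at most $b+s$. Tuples of cost at most $b$ are accepted, and accepted tuples cost at most $b+2s$.

A *point* is a vector $x\in s\mathbb Z^k$ with $0\le x_i\le|U_i|$. A *diagonal* is a class of points modulo $\mathbf 1=(1,\dots,1)$. Let $S[x,y)$ be the tuple between $x$ and $y$, and let $R(x)$ be the cost of the suffixes starting at $x$. By (F3), as $y$ advances along a diagonal, $C(S[x,y))$ does not decrease and $R(y)$ does not increase.

Start with $\Phi_0=\{0\}$. In round $t$, stop and output $tb$ if the suffix tuple of some $x\in\Phi_t$ is accepted. Otherwise, for every $x\in\Phi_t$, consider the $\tilde O(1)$ diagonals on which the coordinates of $y-x$ differ pairwise by at most $2b$. On each, binary search finds a point $y\ge x$ with $S[x,y)$ accepted that is at least as far as every $y'\ge x$ with $C(S[x,y'))\le b$, if such a $y'$ exists. Let $\Phi_{t+1}$ keep the furthest point found on each diagonal.

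If we stop in round $t$, then $C(S)\le(t+1)(b+2s)$ by (F2).

In a round that does not stop, take $x\in\Phi_t$ minimizing $R$. Then $R(x)>b$. Cut an optimal alignment of its suffixes where the first part has cost in $(b-\Lambda s-\Lambda,\ b-\Lambda s]$. Round the cut down to a point $y$. Then
$$C(S[x,y))\le b,\qquad R(y)\le R(x)-b+3\Lambda s.$$
The set $\Phi_{t+1}$ contains a point at least as far as $y$ on its diagonal. So reaching round $t$ implies $C(S)\ge t(b-3\Lambda s)$.

Since $b=O(\eta C(S))$, the output has the claimed accuracy. Report $C(S)>D$ once $t(b-3\Lambda s)>D$. The time bound follows from $|\Phi_t|=\tilde O((t+1)^{k-1})$. ∎

For $k=2$, the preprocessing term $n\Delta^2$ is too large. We remove it by applying the algorithm once with a smaller threshold.

**Lemma 9.** All extension problems in Proposition 6 can be solved, with high probability, in total time $\tilde O(n^2\Delta)$.

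*Proof.* For each problem, add to the grammar a power of its root with length in $[N,2N]$. The new grammar has size $\tilde O(n)$ and height $O(\log N)$.

Apply Propositions 6 and 7(a), as already proved, to this grammar. Use two strings, unit weights and a threshold $\Delta'$ with $\sqrt\Delta\le\Delta'=\tilde O(\sqrt\Delta)$. Apart from $\tilde O(1)$ per query, this costs $\tilde O(n^2\sqrt\Delta+n\Delta)$. Lemma 8 now estimates any edit distance $c=O(\Delta)$ in time $\tilde O(1+c^2/\Delta)=\tilde O(1+c)$.

For each extension problem, binary search with $D=12\kappa$ finds a sufficiently large $r$ with $e(r)\le12\kappa$. It remains to list edits between the two prefixes.

Consider a pair $(U,V)$ at distance $c$, and estimate $c$. If $c=0$ or $|U|\le1$, solve the pair directly in $\tilde O(1+c)$ time. Otherwise halve $U$ and try all rounded splits, with precision $\eta$, at a scale $d=\Theta(c)$ exceeding $c$. Every resulting pair has distance $O(c)$. Recurse on the split with the least estimated sum.

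By (F4), the total distance grows by a factor $1+O(\eta)$ per level. There are $O(\log N)$ levels, so for small $\eta$ we obtain at most $24\kappa$ edits. Each level takes $\tilde O(\kappa)$ time. ∎

**Proof of Theorem 1 for weighted medians.** Let $\Delta$ be the least scale that is at least $\eta^{-2}(N/n)^{k/(3k-1)}$. Run Lemma 8 with $D=N/\Delta$. If it reports $C>D$, use Proposition 7(b) with $\rho=1/\Delta$, whose error is then at most $2\eta C$. With Lemma 9, the total time is
$$\tilde O\big(n^k\Delta^{k-1}+(N/\Delta^2)^k\big)=\tilde O\big(n^k(N/n)^{\beta_k}\big).\qquad∎$$

## 7. The center algorithm

We reduce the center problem to $\tilde O(1)$ weighted median problems on fragments. Each has SLPs of size $O(n)$, so this completes Theorem 1. In this section, $O(\cdot)$ hides only dependence on $k$.

Let $V(S)$ be the set of real vectors $u$ such that some $Z$ has $\mathrm{ed}(U_i,Z)\le u_i$ for all $i$. Such vectors add under concatenation, and the deletions in (F3) preserve membership.

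Using the median algorithm, detect cost zero or find a power of two $D$ with $\mathrm{cen}\le D\le4k\cdot\mathrm{cen}$. If $D<\eta^{-2}$, solve the problem exactly by the furthest-reaching method. For every diagonal and cost vector in $\{0,\dots,D\}^k$, keep the furthest position reached. A transition adds one column of positive cost and then a longest common extension. This is correct by (F3) and takes $\tilde O(1)$ queries (T2).

Otherwise put $b=\eta D$ and $s=\eta b$.

**A test.** Write $C^\lambda$ for the median cost with weights $\lambda$. For $u\ge0$, say that $(S,u)$ *passes* if, for every $\lambda\in\{1,\dots,1/\eta+1\}^k$, a $(1+\eta)$-approximate upper estimate of $C^\lambda(S)$ is at most $(1+\eta)\lambda\cdot u$. Every $u\in V(S)$ passes.

Conversely, suppose $(S,u)$ passes. For $\mu\ge0$ with $\|\mu\|_\infty=1$, take $\lambda_i=\lfloor\mu_i/\eta\rfloor+1$. Then
$$\min_{v\in V(S)}\mu\cdot v\le\eta\, C^\lambda(S)\le\mu\cdot u+3\eta\|u\|_1.$$
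The convex hull of $V(S)$ is an upward-closed polyhedron, so the separation theorem gives
$$u+3\eta\|u\|_1\mathbf 1\in\operatorname{conv}V(S).\tag{5}$$

**The search.** Run rounds $0,\dots,2k/\eta$ of the search in Lemma 8, now with entries $(x,v)$ and starting from $(0,0)$. Keep the furthest $x$ for each diagonal and each $v$.

From $(x,v)$, try every $u\in s\mathbb Z_{\ge0}^k$ with $\|u\|_1\le2b$. Use the test for $u$ as the acceptance rule, and produce entries $(y,v+u)$. Instead of stopping, record $v+u$ whenever the suffix tuple at $x$ passes with $u$. Output the least $\ell_\infty$-norm of a recorded vector. This uses $\tilde O(1)$ tests.

**The output is at most $\mathrm{cen}+O(\eta D)$.** Let $v^*$ be the cost vector of an optimal center, so $\|v^*\|_1\le kD$. In round $t$ we maintain an entry $(x,v)$ and an alignment of its suffixes with cost vector $r$, such that
$$v+r\le v^*+3ts\mathbf 1,\qquad\|r\|_1\le kD-tb/2.$$
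If $\|r\|_1\le b$, rounding $r$ up gives the required recorded vector.

Otherwise cut off a part with cost vector $r'$, where $b-k<\|r'\|_1\le b$, and round the cut down. The first part passes with some admissible $u\le r'+2s\mathbf 1$. The rest has cost vector at most $r-r'+s\mathbf 1$, even from a further point on the same diagonal. This preserves the invariant.

**The output is at least $\mathrm{cen}-O(\eta D)$.** A recorded vector $v$ comes from a split into $O(1/\eta)$ passing tuples $S_j$. By (5), $v+O(b)\mathbf 1$ is a sum of points $z_j\in\operatorname{conv}V(S_j)$.

The Shapley–Folkman lemma says that such a sum in $\mathbb R^k$ has a representation in which all but $k$ summands lie in the sets $V(S_j)$ themselves. Replace each exceptional $z_j\ge0$ by a point of $V(S_j)$ of norm $O(b)$, which exists by (5). This gives $\mathrm{cen}\le\|v\|_\infty+O(b)$.

Taking $\eta$ to be a small multiple of $\epsilon$ finishes the proof. ∎

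## 8. Proof of Theorem 2

Notation in this section is local. Take a CNF formula with $v$ variables and constant clause width.

**Encoding assignments.** Divide the variables into parts numbered $2,\dots,k$. Divide each part into $t=\lceil\sqrt v\rceil$ groups of at most $r=\lceil v/((k-1)t)\rceil$ variables. For large $v$, choose distinct primes $q_1,\dots,q_t\in[2^r,2^{r+1}]$. Their product is $L=2^{v/(k-1)+O(\sqrt v)}$.

An integer $x$ encodes an assignment to a part: group $g$ receives the low $r$ bits of $x\bmod q_g$. By the Chinese remainder theorem, every assignment has a code in $[0,L)$.

For clause $j$, let $Q_j$ be the product of the primes whose group indices it uses. Put $Q=\max_jQ_j=2^{O(\sqrt v)}$. A *test* $(j,\alpha)$ is a clause together with a satisfying assignment $\alpha$ to its variables. Let $T=\mathrm{poly}(v)$ be the number of tests, and put
$$M=32k^2TQL,\quad B=6MTQ,\quad R=TB,\quad a=4kR,\quad G=\sum_jB/Q_j.$$

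**The strings.** Each $X_i$ consists of $M$ identical *rounds*. A round has one *block* per test, and a block has $B$ *slots*, numbered from zero. A slot of $X_i$ is $i\,0^{a-1}$ if it is *on*, and $0^a$ otherwise. In the block of $(j,\alpha)$:

- slot $x$ of $X_1$ is on if $Q_j$ divides $x$;
- for $i\ge2$, slot $x$ of $X_i$ is on if the assignment to part $i$ encoded by $x$ agrees with $\alpha$.

Each block has period $Q_j$ in slots. So $n=2^{O(\sqrt v)}$ and $N=kMRa=L^3\,2^{O(\sqrt v)}$.

Let $\Pi\le kMR$ be the number of nonzero letters. The all-zero median gives $\mathrm{med}\le\Pi$. Call a column *full* if all $k$ input rows hold nonzero letters. Nonzero letters of different rows are distinct. So a column costs at least its number of nonzero letters, minus one if it is full. For columns without gaps this cost is attainable.

**Satisfiable formulas.** Let $s_2,\dots,s_k\in[0,L)$ encode a satisfying assignment. Delete the first $s_i$ slots of $X_i$, append as many zero slots, and align position by position. In every round, clause $j$ gives at least $B/Q_j-M$ full columns. Hence
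$$\mathrm{med}\le\Pi-MG+M^2T+2kLa.\tag{6}$$

**Unsatisfiable formulas.** Take an optimal alignment. In a full column, let $s_i$ be the slot index in $X_i$ minus that in $X_1$. By (F1), $|s_i|\le\Pi/a\le M$.

Cut the alignment at the rounds of $X_1$. Consider a piece with cost $c'$ and $\Pi'$ nonzero letters. We claim that
$$c'\ge\Pi'-(G-B/Q+2MT).$$

If $c'\ge a$, each row has at most $R+1+c'/a$ nonzero letters. Then $\Pi'\le a/2+c'/4\le c'$, and the claim holds.

If $c'<a$, all full columns of the piece have the same offsets $s_i$, by (F1). These offsets encode an assignment. At most $2MT$ full columns use one of the first or last $M$ slots of a block of $X_1$. Any other full column lies in a single block $(j,\alpha)$, at a multiple of $Q_j$, and forces the assignment to agree with $\alpha$. At most one test per clause agrees, and some clause has none. So there are at most $G-B/Q+2MT$ full columns, which proves the claim.

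Summing over the pieces gives
$$\mathrm{med}\ge\Pi-MG+MB/Q-2M^2T.\tag{7}$$

**Conclusion.** The bounds (6) and (7) differ by $MB/(4Q)$, while $\mathrm{med}\le kMTB$. So $\epsilon=1/(8kTQ)=2^{-O(\sqrt v)}$ distinguishes the two cases. A scheme as in Theorem 2 would decide satisfiability in time $2^{(1-3c/(k-1))v+O(\sqrt v)}$ for every clause width. (We may assume $c$ is small.) This contradicts SETH.

For the center, use the cyclic construction of [HBGT]. Let $Y_i$ consist of $X_i,X_{i+1},\dots,X_{i+k-1}$, with indices modulo $k$, separated by $\#^{3kN}$. Repeating a median gives $\mathrm{cen}(Y)\le\mathrm{med}(X)$, and so $\mathrm{med}(Y)\le kN$.

By (F1), an optimal median alignment of $Y$ can be cut within each separator in all rows at once. Erasing $\#$ does not increase its cost, so $\mathrm{med}(Y)\ge k\cdot\mathrm{med}(X)$. Therefore $\mathrm{cen}(Y)=\mathrm{med}(X)$. ∎

## 9. Proof of Theorem 3

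Take disjoint SLPs of height at most $H=O(\log N)$ for $X$ and $Y$. For every letter, mark its occurrences in the string where it is less frequent, breaking ties arbitrarily. Let $W$ be the number of marks. Matching a single letter shows $W\le\sigma\cdot\mathrm{LCS}$. If $W=0$ the answer is zero, so assume $W>0$.

The *weight* of a symbol is its number of marks. Every matched pair contains a mark. So two symbol occurrences share at most their total weight in matches.

Let $s_0$ be the least power of two at least $W$. The *levels* are $s_0,s_0/2,\dots,1,0$. A symbol is *$s$-light* if it is a terminal or has weight at most $s$. The operation $\mathrm{cut}_s$ expands symbols until all are $s$-light. An *$s$-run* is a contiguous, possibly empty part of $\mathrm{cut}_s(A)$ for some symbol $A$. In this section, $|I|$ counts the symbols of a run $I$.

If $A$ is $s$-light, its descendants of weight above $s/2$ form a path. Hence $\mathrm{cut}_{\lfloor s/2\rfloor}(A)$ has at most $H+1$ symbols.

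**The dynamic program.** Let $K=\Theta(\sigma H^2\epsilon^{-1}\log N)$, with a large constant. A *state* $(s,I,J)$ consists of $s$-runs from the two grammars, each with at most $K(H+1)$ symbols. Its value is the maximum of the following options.

- **(a)** The value $1$ if $I$ and $J$ are the same single letter, and $0$ otherwise.
- **(b)** The sum for $(s,I',J')$ and $(s,I'',J'')$, where $I=I'I''$, $J=J'J''$, and each part contains a symbol.
- **(c)** If $J$ is one nonterminal $B\to B'B''$, the sum for $(s,I',B')$ and $(s,I'',B'')$, where $I=I'I''$. The symmetric option is also allowed.
- **(d)** If $s>0$ and $|I|,|J|\le K$, the value at level $\lfloor s/2\rfloor$ after applying $\mathrm{cut}_{\lfloor s/2\rfloor}$ to both runs.

We output the value of the two start symbols at level $s_0$. The recursion is acyclic, and each value is the length of a common subsequence.

Every run with at least two symbols crosses the anchor of some rule. So there are $O(nK^2H^2)$ relevant runs per level, and the time is $n^2(K\log N)^{O(1)}$.

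**Analysis.** Fix an optimal matching. We apply the options while discarding a few matches, so that every remaining match lies within one current state. States with an empty side are dropped. Let $m_s$ be the total number of symbols when level $s\ge1$ begins.

In a state, the pairs of symbols that share matches lie on a monotone staircase of $|I|+|J|-1$ grid cells. Discarding the matches of a cell where the staircase turns loses at most $2s$. The cells before and after it use disjoint rows and columns, so (b) separates them.

For every $K$th cell, do this at the nearest turn on each side, counting the cell itself, if such a turn exists. This discards at most $2m_s/K$ cells. Each resulting state either has at most $K$ symbols per side or has a single symbol on one side.

Now consider a state $(s,I,B)$ with $|I|>K$; the symmetric case is the same. If $B$ is a terminal, use (b) to keep only the symbol matched to it, if any. Otherwise at most one symbol of $I$ has matches with both children of $B$. Discard its at most $2s$ matches, apply (c), and repeat.

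At each depth below $B$ there are at most $|I|/K$ such splits. So there are at most $Hm_s/K$ splits overall, and each adds one symbol.

Option (d) now applies to every state. It expands only parse-tree nodes of weight above $s/2$, and there are at most $2HW/s$ of these. For $s\ge2$ we get
$$m_{s/2}\le(1+H/K)m_s+2HW/s\le\tfrac32m_s+2HW/s.$$
Since $m_{s_0}=2$, induction gives $m_s\le4HW/s$. Level $s$ therefore discards at most
$$2s(H+2)m_s/K\le8H(H+2)W/K$$
matches. Over all positive levels, the loss is at most $\epsilon W/(2\sigma)\le(\epsilon/2)\,\mathrm{LCS}$.

At level $0$, every marked letter is its own symbol. In the graph joining symbols that share matches, each edge thus has a terminal endpoint of degree one. The graph is a noncrossing union of stars, and (b) separates them. Options (c), (b) and (a) then collect all matches of each star without loss.

The output is at least $(1-\epsilon/2)\,\mathrm{LCS}\ge\mathrm{LCS}/(1+\epsilon)$ for $\epsilon\le1$. ∎
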